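\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\gap}{\mathrm{gap}}

\title{A Short Proof of the Aldous-type Spectral Gap Theorems in Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
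A weighted hypergraph on $n$ vertices drives a random walk on the unitary
group $\UU(n)$. Alon and Puder conjectured that its spectral gap always comes
from one of two small irreducible representations, or equivalently from the
discrete KMP process with two particles. They proved this when the weight of a
hyperedge is a function of its size, and when every hyperedge misses at most
one vertex.

We give a short, self-contained proof of both theorems. Comparing leading
coefficients of polynomials on the sphere turns the eigenvalue problem into one
for an $n\times n$ matrix depending on a real parameter. The largest eigenvalue
of this matrix is convex in the parameter, and the two representations account
for the two endpoints of the parameter's range.
\end{abstract}

\tableofcontents

\section{Introduction}

Aldous conjectured, and Caputo, Liggett and Richthammer proved \cite{CLR10},
that the spectral gap of a shuffle of $n$ cards by weighted transpositions can
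be read off from the motion of one card. Alon and Puder \cite{AP26} found a
counterpart in the unitary group: for a natural family of random walks on
$\UU(n)$, two out of the infinitely many irreducible representations appear to
determine the gap. They conjectured this for the whole family
\cite[Conj.~1.7]{AP26}, and their main theorems establish it in two cases. Here
we reprove these two theorems, at full strength, by an elementary argument.

\subsection{Hypergraph measures on $\UU(n)$}

Throughout, $n\ge2$ and $[n]=\{1,\ldots,n\}$. A weighted hypergraph
$\Gamma=([n],w)$ assigns a weight $w_B\ge0$ to each $B\subseteq[n]$. Let
$\UU_B\cong\UU(|B|)$ be the subgroup of $\UU(n)$ fixing the standard basis
vectors $e_i$ with $i\notin B$. The walk driven by $\Gamma$ multiplies its
current position, at rate $w_B$, by a Haar-random element of $\UU_B$. In a
finite-dimensional unitary representation $\rho$, its Laplacian is
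\[
    \Lap(\Gamma,\rho)=\sum_{B\subseteq[n]}w_B\,(I-P_B),
    \qquad\text{where}\qquad P_B=\int_{\UU_B}\rho(A)\,dA .
\]
The operator $P_B$ projects orthogonally onto the vectors fixed by $\UU_B$, so
$\Lap(\Gamma,\rho)$ is positive semi-definite. We write
$\lambda_{\min}(\Gamma,\rho)$ for its least eigenvalue, and set
\[
    \gap(\Gamma)=\inf_{\rho\ne\triv}\lambda_{\min}(\Gamma,\rho),
\]
the infimum being over the non-trivial irreducible representations (irreps). By
the Peter--Weyl theorem, this is the spectral gap of the walk on
$L^2(\UU(n))$.

\subsection{The theorems of Alon and Puder}

Let $\rho_k$ be the irrep of highest weight $(k,0,\ldots,0,-k)$.

\subsubsection*{The mean-field case}

\begin{theorem}[{\cite[Thm.~1.4]{AP26}}]\label{thm:mean-field}
Suppose that $w_B=\gamma_{|B|}$ for some $\gamma_0,\ldots,\gamma_n\ge0$. Then
\[
    \gap(\Gamma)=\lambda_{\min}(\Gamma,\rho_2)
    =\sum_{\ell=2}^n\gamma_\ell\,\frac{n+1}{\ell+1}\binom{n-2}{\ell-2}.
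\]
\end{theorem}

\subsubsection*{The codimension-1 case}

\begin{theorem}[{\cite[Thm.~1.5]{AP26}}]\label{thm:codim1}
Suppose that $w_B=0$ whenever $|B|<n-1$. Then
\[
    \gap(\Gamma)=\min\left\{\lambda_{\min}(\Gamma,\rho_1),\,
    \lambda_{\min}(\Gamma,\rho_2)\right\}.
\]
\end{theorem}

\subsubsection*{The formulation with particles}

In the discrete KMP process on $\Gamma$, named after \cite{KMP82}, $k$
indistinguishable particles occupy the vertices. A state is a vector
$\alpha\in\Z_{\ge0}^n$ with sum $k$. On the vector space with basis
$\{\delta_\alpha\}$ indexed by the states, let $\cN_B$ send $\delta_\alpha$ to
the average of $\delta_\beta$ over all states $\beta$ that agree with $\alpha$
outside $B$. The Laplacian of the process is $\sum_Bw_B(I-\cN_B)$, and its
spectral gap is the second smallest eigenvalue, counted with multiplicity.

\begin{cor}[\cite{AP26}]\label{cor:kmp}
Under the hypothesis of either theorem, $\gap(\Gamma)$ equals the spectral gap
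of the discrete KMP process on $\Gamma$ with two particles.
\end{cor}

\subsection{Outline and notation}

\subsubsection*{Outline of the paper}

In \S\ref{sec:prelim} we pass from the group to polynomials on the unit sphere
of $\CC^n$. The heart of the paper is \S\ref{sec:codim1}, which proves
Theorem~\ref{thm:codim1}. There, every relevant eigenfunction is a sum of $n$
polynomials, each in a single coordinate. Their leading coefficients form an
eigenvector of an $n\times n$ matrix $D_t$, for some
$t\in[-\frac1{n-1},\frac2{n(n-1)}]$. By convexity, only the two endpoints of
this interval matter. We deduce Theorem~\ref{thm:mean-field} in
\S\ref{sec:mean-field} and Corollary~\ref{cor:kmp} in \S\ref{sec:kmp}.

No result of \cite{AP26} is used. Beyond generalities on compact groups, we
quote two textbook facts, both stated in \S\ref{sec:prelim}: the moments of a
random unit vector, and the decomposition of
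$\Sym^k(\CC^n)\otimes\Sym^k(\CC^n)^*$ for $k\le2$. The second serves only to
name the irreps that contain the extremal eigenfunctions.

\subsubsection*{Notation}

For $\alpha\in\Z_{\ge0}^n$ we write $|\alpha|=\sum\alpha_i$,
$\alpha!=\prod\alpha_i!$ and $u^\alpha=\prod u_i^{\alpha_i}$. The all-ones
matrix is $J$. For self-adjoint operators, $X\ge Y$ means that $X-Y$ is
positive semi-definite.

\subsection{Related works}

\paragraph{The original proof.}
The matrices $D_t$ (up to transposition), the numbers $t_k$ and the function
$h$ of \S\ref{sec:codim1} all come from \cite[\S4]{AP26}. Alon and Puder reach
them through the branching rule, a reduction to torus-invariant subspaces, an
identification of these subspaces with KMP processes by Weingarten calculus,
and an explicit computation of invariant vectors. They then show that $h$ is
monotone on each side of $0$ by studying interlacing real-rooted polynomials
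\cite[\S4.1]{AP26}. Our contribution is to replace the first part by a
comparison of leading coefficients, and the second by the classical convexity
of the largest eigenvalue of a symmetric matrix.

\paragraph{Kac's walk.}
The operator $K$ of \S\ref{sec:codim1} is the complex version of the
correlation operator with which Carlen, Carvalho and Loss \cite{CCL03} computed
the gap of Kac's walk, both on the real sphere and on $\mathrm{SO}(n)$; see
also \cite{Mas03,Cap08}. The quartic eigenfunction of \S\ref{sec:mean-field} is
the complex version of theirs. The passage from codimension one to the
mean-field lower bound is the induction of \cite{CCL03,Mas03}, also used in
\cite{BC24} and \cite[\S5.1]{AP26}; we only normalize it differently. Finding
eigenvalues of conditional expectations from leading coefficients is a familiar
device in the study of Gibbs samplers \cite{DKS08}.

\paragraph{KMP processes.}
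Caputo, Quattropani and Sau \cite{CQS26} recently proved that on every
hypergraph, the KMP process with $k\ge2$ particles has the same gap as with
two. Their proof analyzes a dual process, the hidden model, and they do not
address the conjecture on $\UU(n)$. Together with the reduction from $\UU(n)$
to KMP processes in \cite[Thm.~1.13 and Cor.~4.3]{AP26}, their result gives
another proof of Theorem~\ref{thm:codim1}. Our proof of the two theorems needs
neither that reduction nor any particle system or dual process. The
correspondence between polynomials and particles in \S\ref{sec:kmp} is known;
see \cite[\S1.1.2]{CQS26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integration on the sphere}

Let $S$ be the sphere of unit row vectors $u=(u_1,\ldots,u_n)\in\CC^n$, with
the uniform probability measure, and put $x_i=|u_i|^2$, so that $\sum x_i=1$.
The group $\UU(n)$ acts unitarily on $L^2(S)$ by $(A.F)(u)=F(uA)$. A
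\emph{polynomial on $S$} is the restriction of a polynomial in the $u_i$ and
$\bar u_i$. Those of degree at most $d$ form a finite-dimensional
subrepresentation.

In this representation, $P_B$ keeps the coordinates outside $B$, and averages
over all replacements of $(u_i)_{i\in B}$ by a vector of the same length. In
particular, $P_{[n]}F$ is the mean of $F$. A uniformly random unit vector
$v\in\CC^b$ has moments \cite[Props.~1.4.8 and 1.4.9]{Rud80}
\[
    \mathbb{E}\left[v^\alpha\bar v^\beta\right]
    =\frac{\delta_{\alpha,\beta}\,\alpha!}{b(b+1)\cdots(b+|\alpha|-1)} .
\]
Hence, if $|B|=b\ge1$ and $\alpha,\beta$ are supported in $B$, then
\begin{equation}\label{eq:moments}
    P_B\left(u^\alpha\bar u^\beta\right)
    =\frac{\delta_{\alpha,\beta}\,\alpha!}{b(b+1)\cdots(b+|\alpha|-1)}
    \Big(\sum_{i\in B}x_i\Big)^{|\alpha|}.
\end{equation}
Factors that involve only coordinates outside $B$ pull out of $P_B$, so
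\eqref{eq:moments} determines $P_B$ on all polynomials.

\subsection{Representations on the sphere}

The following lemma is an instance of Frobenius reciprocity.

\begin{lemma}\label{lem:embedding}
If an irrep $(\rho,V)$ has a vector $v_0\ne0$ fixed by
$\UU_{[n]\setminus\{j\}}$ for some $j$, then it is isomorphic to a
subrepresentation of the polynomials on $S$.
\end{lemma}

\begin{proof}
For $v\in V$, define a continuous function on $S$ by
$f_v(e_jA)=\langle\rho(A)v,v_0\rangle$, where $A\in\UU(n)$. It is well defined,
because $e_jA=e_jA'$ implies $A'A^{-1}\in\UU_{[n]\setminus\{j\}}$. The map
$v\mapsto f_v$ is equivariant, and $f_{v_0}(e_j)\ne0$. Polynomials are dense in
$L^2(S)$, so for some $d$ this map remains non-zero when followed by the
orthogonal projection onto the polynomials of degree at most $d$. The
composition is equivariant and $V$ is irreducible, so it is injective.
\end{proof}

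Let $\cF_k$ be the span of the functions $u^\alpha\bar u^\beta$ with
$|\alpha|=|\beta|=k$. Multiplying by $\sum x_i=1$ shows that
$\cF_0\subseteq\cF_1\subseteq\cF_2$. A homogeneous polynomial is determined by
its values on $S$, so Pieri's rule \cite[\S15.3]{FH91} gives\footnote{For
$k\le2$, which is all we need, one can also check this by hand. For $j\le k$,
the function $(u_1\bar u_n)^j\in\cF_k$ is a highest weight vector generating
$\rho_j$. The dimensions of $\rho_0,\rho_1,\rho_2$ are $1$, $n^2-1$ and
$n^2(n-1)(n+3)/4$, and their partial sums are $\dim\cF_k=\binom{n+k-1}{k}^2$.}
\[
    \cF_k\cong\Sym^k(\CC^n)\otimes\Sym^k(\CC^n)^*
    \cong\rho_0\oplus\cdots\oplus\rho_k .
\]
Therefore
\begin{equation}\label{eq:two-irreps}
    \cF_2\cap\cF_0^\perp\cong\rho_1\oplus\rho_2
    \qquad\text{and}\qquad
    \cF_2\cap\cF_1^\perp\cong\rho_2 .
\end{equation}
Finally, let $\cQ\subseteq\cF_2$ be the space of polynomials of degree at most
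two in $x_1,\ldots,x_n$, and let $\cQ_0=\cQ\cap\cF_0^\perp$ consist of those
with mean zero.

\section{Hyperedges of size at least $n-1$}\label{sec:codim1}

Let $\Gamma$ be as in Theorem~\ref{thm:codim1}, and write
\[
    c_i=w_{[n]\setminus\{i\}},\qquad E_i=P_{[n]\setminus\{i\}},\qquad
    T=\sum_{i=1}^nc_iE_i .
\]
In a non-trivial irrep $P_{[n]}=0$, so
$\Lap(\Gamma,\rho)=(\sum_Bw_B)I-T$. We thus look for the largest eigenvalue
of $T$.

Let $C=\mathrm{diag}(c_1,\ldots,c_n)$. For $t\in\R$, let $G_t=(1-t)I+tJ$ and
$D_t=G_tC$, so that
\[
    (D_ta)_i=c_ia_i+t\sum_{j\ne i}c_ja_j\qquad(a\in\CC^n).
\]
The matrix $D_t$ has the same characteristic polynomial as the real symmetric
matrix $C^{1/2}G_tC^{1/2}$. So its eigenvalues are real, and the largest one is
\[
    h(t)=\max_{y\in\R^n,\ \|y\|=1}
    \left\langle C^{1/2}G_tC^{1/2}y,\,y\right\rangle .
\]
As a maximum of affine functions of $t$, \textbf{the function $h$ is convex}.
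Taking $y=e_i$ shows that $h(t)\ge c_i\ge0$ for every $i$.

\subsubsection*{Step I: Functions of one coordinate}

Apply \eqref{eq:moments} with $B=[n]\setminus\{i\}$, for which
$\sum_{j\in B}x_j=1-u_i\bar u_i$. It shows that $E_i$ maps every polynomial on
$S$ to a polynomial in $u_i,\bar u_i$. It also shows that for
$\varphi\in\CC[z,\bar z]$,
\begin{equation}\label{eq:one-coordinate}
    E_i\left[\varphi(u_j)\right]=
    \begin{cases}
        \varphi(u_i) & \text{if } j=i,\\
        (K\varphi)(u_i) & \text{if } j\ne i,
    \end{cases}
\end{equation}
where $K$ is the linear operator on $\CC[z,\bar z]$ given by
\begin{equation}\label{eq:K}
    K\left(z^p\bar z^q\right)=\delta_{p,q}\,t_p\,(z\bar z-1)^p,
    \qquad t_p=\frac{(-1)^p}{\binom{n+p-2}{p}} .
\end{equation}
So, up to terms of lower total degree, $K$ multiplies $z^p\bar z^q$ by
$\delta_{p,q}t_p$. The numbers $t_p$ alternate in sign and weakly decrease in
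absolute value. Hence
\begin{equation}\label{eq:range}
    -\frac1{n-1}=t_1\ \le\ \delta_{p,q}t_p\ \le\ t_2=\frac2{n(n-1)}
    \qquad\text{for all }(p,q)\ne(0,0).
\end{equation}

\subsubsection*{Step II: Comparing leading coefficients}

\begin{prop}\label{prop:bound}
Every eigenvalue $\theta$ of $T$ in a non-trivial irrep satisfies
$\theta\le\max\{h(t_1),h(t_2)\}$.
\end{prop}

\begin{proof}
As $h\ge0$, we may assume that $\theta\ne0$. Then some $E_j$ is non-zero in the
irrep, so by Lemma~\ref{lem:embedding} there is a non-constant polynomial $F$
on $S$ with $TF=\theta F$. Write $E_jF=\varphi_j(u_j)$ with
$\varphi_j\in\CC[z,\bar z]$. Then
\[
    \theta F=\sum_jc_j\varphi_j(u_j),
\]
and in particular not all the $\varphi_j$ are constant. Applying $E_i$ and
using \eqref{eq:one-coordinate}, we get
\begin{equation}\label{eq:system}
    \theta\varphi_i=c_i\varphi_i+\sum_{j\ne i}c_jK\varphi_j\qquad(i\in[n]).
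\end{equation}
This is an identity in $\CC[z,\bar z]$, since $u_i$ takes every value in the
unit disc.

Among the monomials occurring in $\varphi_1,\ldots,\varphi_n$, choose one,
$z^p\bar z^q$, of largest total degree. Let $a_j$ be its coefficient in
$\varphi_j$. Then $a=(a_1,\ldots,a_n)\ne0$ and $(p,q)\ne(0,0)$. By
\eqref{eq:K}, comparing the coefficients of $z^p\bar z^q$ in \eqref{eq:system}
gives
\[
    \theta a=D_ta\qquad\text{with}\qquad t=\delta_{p,q}t_p .
\]
Thus $\theta\le h(t)$. Finally, $h(t)\le\max\{h(t_1),h(t_2)\}$ by
\eqref{eq:range} and the convexity of $h$.
\end{proof}

\subsubsection*{Step III: Attaining the endpoints}

\begin{prop}\label{prop:attained}
For $k=1,2$, there is a non-zero $F\in\cQ_0$ with $TF=h(t_k)F$.
\end{prop}

\begin{proof}
If all the $c_i$ vanish, then $T=0$ and $h=0$, and any non-zero $F\in\cQ_0$
will do. Otherwise $\theta=h(t_k)$ is positive. Put $x=z\bar z$ and
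\[
    \psi_1(x)=x-\frac1n,\qquad
    \psi_2(x)=x^2-\frac{4x}{n+2}+\frac2{(n+1)(n+2)} .
\]
(These are the orthogonal polynomials of degrees one and two for the law of
$x_1$.) Substituting $K1=1$, $Kx=t_1(x-1)$ and $Kx^2=t_2(x-1)^2$ gives
$K\psi_k=t_k\psi_k$. By \eqref{eq:moments}, the means of $x_j$ and $x_j^2$ are
$\frac1n$ and $\frac2{n(n+1)}$, so $\psi_k(x_j)\in\cQ_0$.

Choose $a\ne0$ with $D_{t_k}a=\theta a$, and let
$F=\sum_jc_ja_j\psi_k(x_j)\in\cQ_0$. By \eqref{eq:one-coordinate},
\[
    E_iF=(D_{t_k}a)_i\,\psi_k(x_i)=\theta a_i\,\psi_k(x_i).
\]
This is non-zero for some $i$, so $F\ne0$. Multiplying by $c_i$ and summing
over $i$ gives $TF=\theta F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim1}]
Let $\lambda=\sum_Bw_B-\max\{h(t_1),h(t_2)\}$. By Proposition~\ref{prop:bound},
$\gap(\Gamma)\ge\lambda$. By Proposition~\ref{prop:attained} and
\eqref{eq:two-irreps}, $\lambda$ is an eigenvalue of
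$\Lap(\Gamma,\rho_1\oplus\rho_2)$.
\end{proof}

\section{The mean-field case}\label{sec:mean-field}

It is convenient to work with the normalized operators
\[
    \Delta_B=(|B|+1)(I-P_B)\qquad\text{and}\qquad
    M_\ell=\binom{n-2}{\ell-2}^{-1}\sum_{|B|=\ell}\Delta_B
    \quad(2\le\ell\le n).
\]
Note that $M_n=\Delta_{[n]}$, which equals $(n+1)I$ in every non-trivial irrep.

\begin{lemma}\label{lem:chain}
In every finite-dimensional unitary representation of $\UU(n)$, we have
$M_2\ge M_3\ge\cdots\ge M_n$.
\end{lemma}

\begin{proof}
Let $|B|=m\ge3$. We claim that
\begin{equation}\label{eq:local}
    \sum_{i\in B}\Delta_{B\setminus\{i\}}\ \ge\ (m-2)\,\Delta_B .
\end{equation}
Both sides involve only the subgroup $\UU_B\cong\UU(m)$, so it suffices to
check this in each irrep of $\UU(m)$. In the trivial one, both sides vanish. In
any other, apply Proposition~\ref{prop:bound} with $m$ in place of $n$ and all
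$c_i=1$. The eigenvalues of $D_t=(1-t)I+tJ$ are $1-t$ and $1+(m-1)t$, so
\[
    h(t_1)=1+\frac1{m-1}\ \le\ 1+\frac2m=h(t_2).
\]
Hence the left side of \eqref{eq:local} is
$m(mI-T)\ge(m^2-m-2)I=(m-2)\Delta_B$, as claimed.

Now sum \eqref{eq:local} over all $B$ of size $m$. Each set of size $m-1$
appears $n-m+1$ times, so
\[
    (n-m+1)\binom{n-2}{m-3}M_{m-1}\ \ge\ (m-2)\binom{n-2}{m-2}M_m .
\]
The two coefficients are equal and positive.
\end{proof}

\begin{lemma}\label{lem:quartic}
The function $f=\sum_ix_i^2-\frac2{n+1}$ is a non-zero element of
$\cQ_0\cap\cF_1^\perp$, and $M_\ell f=(n+1)f$ for $2\le\ell\le n$.
\end{lemma}

\begin{proof}
We have $f(e_1)\ne0$. By \eqref{eq:moments}, $f$ has mean zero and is
orthogonal to $u_i\bar u_j$ for $i\ne j$. The numbers $\langle f,x_i\rangle$
are equal by symmetry and add up to $\langle f,1\rangle=0$, so they vanish too.
Thus $f\perp\cF_1$. Using \eqref{eq:moments} once more,
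\[
    \Delta_Bf=(|B|+1)\sum_{i\in B}x_i^2-2\Big(\sum_{i\in B}x_i\Big)^2
    =\sum_{\substack{i,j\in B\\ i<j}}\left(x_i^2+x_j^2-4x_ix_j\right).
\]
Each pair lies in $\binom{n-2}{\ell-2}$ sets of size $\ell$. Therefore
$M_\ell f=\Delta_{[n]}f=(n+1)f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean-field}]
Let $\lambda$ denote the sum in the statement. Since $P_\emptyset=I$,
\[
    \Lap(\Gamma,\rho)=\gamma_1\sum_{i=1}^n\left(I-P_{\{i\}}\right)
    +\sum_{\ell=2}^n\frac{\gamma_\ell}{\ell+1}\binom{n-2}{\ell-2}M_\ell .
\]
The first sum is positive semi-definite, and by Lemma~\ref{lem:chain},
$M_\ell\ge(n+1)I$ in every non-trivial irrep. Hence $\gap(\Gamma)\ge\lambda$.
The function $f$ of Lemma~\ref{lem:quartic} is fixed by every $P_{\{i\}}$, so
it is an eigenfunction of the Laplacian with eigenvalue $\lambda$. By
\eqref{eq:two-irreps}, it lies in a copy of $\rho_2$.
\end{proof}

\section{The discrete KMP process}\label{sec:kmp}

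Both theorems are now proved. Their translation to particles is one more
application of \eqref{eq:moments}.

\begin{proof}[Proof of Corollary~\ref{cor:kmp}]
Let $|B|=b\ge1$, and let $\alpha$ be supported in $B$ with $|\alpha|=\ell$. By
\eqref{eq:moments} and the multinomial theorem,
\[
    P_B\left(\frac{x^\alpha}{\alpha!}\right)
    =\frac{\left(\sum_{i\in B}x_i\right)^\ell}{b(b+1)\cdots(b+\ell-1)}
    =\binom{b+\ell-1}{\ell}^{-1}\sum_\beta\frac{x^\beta}{\beta!},
\]
where $\beta$ runs over the $\binom{b+\ell-1}{\ell}$ multi-indices supported in
$B$ with $|\beta|=\ell$. As factors outside $B$ pull out, the linear map
$\delta_\alpha\mapsto x^\alpha/\alpha!$ intertwines $\cN_B$ with $P_B$ on all
states.

The monomials $x^\alpha$ with $|\alpha|=2$ span $\cQ$, since $\sum x_i=1$, and
they are linearly independent on $S$ by homogeneity. So the two-particle
Laplacian is conjugate to $\sum_Bw_B(I-P_B)$ acting on $\cQ=\CC\oplus\cQ_0$,
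and its spectral gap is the least eigenvalue on $\cQ_0$. By
\eqref{eq:two-irreps}, this eigenvalue is at least $\gap(\Gamma)$. Equality
holds because the eigenfunctions attaining $\gap(\Gamma)$, found in
Proposition~\ref{prop:attained} and Lemma~\ref{lem:quartic}, belong to $\cQ_0$.
\end{proof}

\section{Open problems}

We do not address the conjecture of Alon and Puder for arbitrary hypergraphs
\cite[Conj.~1.7]{AP26}. The size of the hyperedges enters \S\ref{sec:codim1}
twice: it lets us discard the irreps that do not occur on the sphere, and it
makes each $E_iF$ a function of one coordinate. For hyperedges of size $n-2$,
the analog of Lemma~\ref{lem:embedding} leads to functions of an orthonormal
pair of vectors. Can leading coefficients and convexity locate the spectral gap
there as well?

\end{document}
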